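# Faster Parameterized Algorithms for Maximum Cut with Connectivity Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Connected Maximum Cut and Maximum Minimal Cut (also called Largest Bond), parameterized by the solution size $k$. Eto, Hanaka, Kobayashi and Kobayashi solved them in time $O^*(9^k)$ and $O^*(2^{O(k^2)})$, and later work implies $O^*(3^k)$ and $O^*(4^k)$. We give randomized algorithms running in time $O^*(1.317^k)$ and $O^*(1.816^k)$. They follow from new bounds on the tree-width of graphs without a large connected or minimal cut. We also show that a subexponential algorithm for #3-SAT, as claimed in recent preprints, solves both problems in randomized time $O^*(2^{\varepsilon k})$ for every $\varepsilon>0$.

## 1 Introduction

Maximum Cut asks for a bipartition $(S,V\setminus S)$ of a graph $G=(V,E)$ with at least $k$ edges between the two sides. Let $G$ be connected. The cut is *connected* if $G[S]$ is connected, and *minimal* if $G[V\setminus S]$ is connected as well. Requiring these properties gives Connected Maximum Cut (CMC) and Maximum Minimal Cut (MMC).

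Eto et al. [5] gave a randomized $O^*(9^k)$-time algorithm for CMC and an $O^*(2^{O(k^2)})$-time algorithm for MMC, where $O^*$ hides polynomial factors. The journal version [4] obtains $O^*(2^{O(k)})$ for both. Later, Briański, Joret and Seweryn [2] proved constructively that tree-width is at most the size of a largest minimal cut. Combined with the dynamic programming of [5], this gives $O^*(3^k)$ and $O^*(4^k)$, the best previous bounds that we know of.

### 1.1 Our contribution

| | Eto et al. [5] | [5] with [2] | This paper |
|---|---|---|---|
| CMC, randomized | $9^k$ | $3^k$ | $1.317^k$ |
| CMC, deterministic | $38.2^k$ | $11.4^k$ | $1.84^k$ |
| MMC, randomized | $2^{O(k^2)}$ | $4^k$ | $1.816^k$ |
| MMC, deterministic | $2^{O(k^2)}$ | $20.8^k$ | $3.69^k$ |

*Table 1. Unconditional running times, up to polynomial factors.*

Our randomized algorithms never accept a no-instance, and accept a yes-instance with probability at least $1/2$.

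**Theorem 1.** *CMC and MMC can be solved in randomized time $O^*(1.317^k)$ and $O^*(1.816^k)$, and in deterministic time $O^*(1.84^k)$ and $O^*(3.69^k)$, respectively.*

This follows from a structural result, which also shows that the bound of [2] is not asymptotically tight. Its tightness was left open there.

**Theorem 2.** *For every fixed $\varepsilon>0$, each of the following can be found in deterministic polynomial time:*

*(a) a connected cut of size at least $k$, or a tree decomposition of width at most $(1/4+\varepsilon)k+O(1)$;*

*(b) a minimal cut of size at least $k$, or a tree decomposition of width at most $0.43k+O(1)$.*

Although neither problem is known to reduce to graphs with $O(k)$ edges, both reduce to counting problems of that size.

**Theorem 3.** *For every fixed $\varepsilon>0$, CMC and MMC can be solved in randomized time $O^*(2^{\varepsilon k})$ with an oracle that counts the satisfying assignments of 3-CNF formulas with $O(k)$ variables and clauses. Hence, if #3-SAT on $N$ variables is solvable in time $2^{o(N)}$, then both problems are solvable in randomized time $O^*(2^{\varepsilon k})$ for every $\varepsilon>0$.*

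### 1.2 Related work

Monien and Preis [16] used helpful sets to bound the bisection width of cubic graphs, and Fomin and Høie [6] derived a bound on their path-width. Section 3.1 builds on these ideas and on the uncrossing argument of Bienstock and Seymour [1].

Gaspers [7] recently improved these bounds by sweeping a threshold through correlated Gaussian labels; see also Lyons [15]. Lemma 11 is a variant of his construction, and our concentration argument follows the same plan as his. The growth of connected parts in Lemma 10 is in the spirit of Leaf and Seymour [14].

Two preprints, by OpenAI and by Anthropic, claim a subexponential algorithm for #3-SAT; see [7, Section 1.2]. Kundu et al. [13] combine such an algorithm with Cut & Count [3], as we do in Section 4.2, and [17] treats long paths and cycles. We have not verified the claim and use it only as the hypothesis in the last sentence of Theorem 3.

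## 2 Preliminaries

The input graph is simple and connected and has $n$ vertices. A vertex set is *connected* if it induces a non-empty connected subgraph. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. We put $x^+=\max(x,0)$.

Each proof uses a sufficiently large constant $D$, and *bounded* means bounded in terms of $D$. The constant in $O(k/D)$ does not depend on $D$. Our algorithms stop whenever they meet a solution of size at least $k$. By [2], we may assume that $k$ exceeds any fixed constant.

### 2.1 Tree decompositions

**Proposition 4 ([5, Section 4.1]).** *Given a tree decomposition of width $w$, CMC and MMC can be solved in randomized time $O^*(3^w)$ and $O^*(4^w)$, and in deterministic time $O^*((1+2^{\omega+1})^w)$ and $O^*(2^{(\omega+2)w})$, where $\omega<2.373$.*

Theorem 1 is immediate from Theorem 2 and Proposition 4.

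In polynomial time one can compute a tree decomposition in which adjacent bags share at most two vertices, and each torso is a connected minor of $G$ that is 3-connected or has at most three vertices [9]. Here a *torso* is the graph on a bag in which the intersections with adjacent bags are made into cliques. Tree decompositions of the torsos can be glued along these cliques. A connected or minimal cut of a torso lifts to one of $G$ that is at least as large, by extending the branch sets to cover $V$. We therefore assume that **$G$ is 3-connected** until Section 4.2.

**Lemma 5.** *In a connected graph, let $S\ne\emptyset$ induce $q$ components, and let $P_1,P_2,\dots$ be disjoint connected sets outside $S$, each adjacent to $S$. We can find a connected superset of $S$ that contains at most $2q$ of the $P_i$ and avoids the others.*

*Proof.* Contract each $P_i$. Repeatedly add to $S$ a shortest path joining two of its components. Only the first and last inner vertices of such a path can be adjacent to $S$. ∎

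### 2.2 Blocks and terminals

Let $W$ be a side of a minimal cut of size $b<k$. The *weight* $w(Y)$ of $Y\subseteq W$ is the number of cut edges with an end in $Y$.

Let $X$ be a block of $G[W]$, that is, a bridge or a maximal 2-connected subgraph. For $v\in X$, let $H_X(v)$ be the vertex set of the component of $G[W]-E(X)$ containing $v$, and put $w_X(v)=w(H_X(v))$. The sets $H_X(v)$ partition $W$.

We call $v$ a *terminal* of $X$ if it has a neighbor outside $X$. As $G$ has no cut vertex, this is equivalent to $w_X(v)>0$. Both ends of a bridge are terminals, and every other block has at least three terminals. A block is *large* if it has more than $D$ terminals, and *small* otherwise.

Let $\mathcal T_W$ be the incidence tree of blocks and terminals; if $|W|=1$, it consists of that vertex. We speak of its *nodes* and *links*, and we count cut edges in the degree of a terminal. A *branch* is a component of $\mathcal T_W$ minus the large blocks. It is *regular* if it is adjacent to exactly one large block $X$. It then contains exactly one terminal $v$ of $X$, called its *top*, and carries $w_X(v)$ cut edges.

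**Observation 6.** *The tree $\mathcal T_W$ has $O(k)$ nodes, and those of degree at least three have total degree at most $3k$. There are $O(k/D)$ large blocks and $O(k/D)$ links between large blocks and irregular branches.*

*Proof.* All degrees are at least two, and $\sum(\deg-2)=b-2$. This bounds the total degree in question and the number of large blocks. A terminal of degree two lies in a block with at least three terminals, since $G$ has minimum degree three. This bounds the number of nodes. For the last claim, contract all branches. If there is a large block, the irregular branches have degree at least two in the resulting tree. Their total degree is thus at most twice the number of large blocks. ∎

## 3 Tree-width and Solution Size

### 3.1 Connected cuts

A connected graph of minimum degree at least three has a spanning tree with at least $n/4$ leaves, which can be found greedily [12]. Its inner vertices define a connected cut, so we may assume $n<4k$. Let $U$ be the set of vertices of degree at least $4D^2$.

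**Lemma 7.** *If $|U|\ge 26k/D$, we can find a connected cut of size at least $k$.*

*Proof.* By local search, find a bipartition in which every vertex has at least half of its neighbors on the other side. One side contains a set $U'$ of at least half the vertices of $U$. Put $S=V\setminus U'$. While some vertex of $U'$ is adjacent to more than $D$ components of $G[S]$, move it to $S$. This happens at most $n/D$ times.

Each remaining vertex of $U'$ has at least $2D^2$ neighbors in $S$. At least $D^2$ of them lie in components with more than $D$ vertices, and there are at most $n/D$ such components. Lemma 5, applied to their union, gives a connected cut of size at least $D^2(|U|/2-3n/D)\ge k$. ∎

We put $U$ into every bag. Neighborhoods and distances in the rest of this subsection refer to $G'=G-U$, which has bounded degree. Let $f(X)=|N(X)|$ and $\rho=(D+2)^2$. A set $M$ is *helpful* for $X$ if it lies in a ball of radius $\rho$ and $f(X\triangle M)<f(X)$.

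**Lemma 8.** *Let $Q$ be a set of bounded size and let $f(X)\ge k/4+17k/D$. We can find a connected cut of $G$ of size at least $k$, or a helpful set for $X$ at distance at least three from $Q$.*

*Proof.* Put $L=X$, $Z=N(X)$ and $R=V(G')\setminus(L\cup Z)$. Place a token on each vertex of $Z$, and perform rounds of two steps.

1. Move every component of $G'[R]$ with at most $D$ vertices to $L$.
2. Simultaneously move to $L$ every $z\in Z$ with at most one neighbor in $R$. That neighbor, if it exists, moves to $Z$ and receives the token.

Any subset of these moves keeps $L$ and $R$ non-adjacent and does not increase $|Z|$. A token is *lost* if it has nowhere to move or collides with another token. A loss decreases $|Z|$.

Each vertex leaves $Z$ at most once. So in one of the first $D$ rounds, Step 2 would move at most $n/D$ vertices out of $Z$. We stop just before that step and call the current third set $R^*$.

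Suppose a loss occurs at a vertex $z$ at distance at least $\rho+3$ from $Q$. Repeat the process, allowing only moves inside the ball of radius $\rho$ around $z$. The position of a vertex after a round depends only on the earlier positions within distance $D+2$, so the same loss occurs. The vertices added to $L$ then form the required helpful set. If there is no such loss, only boundedly many tokens are lost.

Now restart from the original partition with the roles of $L$ and $R$ exchanged. Either the vertices removed from $L$ in a restricted run form a helpful set, or we obtain a set $L^*\subseteq X$ in the same way.

Joining the two trajectories of each token gives at least $f(X)-2n/D-O(1)$ disjoint paths, each with two edges to $L^*$ and two edges to $R^*$. All components of $G[L^*\cup R^*]$ have more than $D$ vertices. Lemma 5, applied in $G$, gives a connected cut of size at least $4(f(X)-4n/D-O(1))\ge k$. ∎

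*Proof of Theorem 2(a).* Take an ordering $v_1,v_2,\dots$ of $V(G')$ with prefixes $X_i$, and let $c=\max_i f(X_i)$. The bags $\{v_i\}\cup N(X_i)$ form a path decomposition of width $c$ [11]. Let $h$ be a constant larger than the size of every ball of radius $\rho+1$. We show how to decrease $c$ if $c-h\ge k/4+17k/D$.

For $i=0,1,\dots$ define a set $M_i$ as follows. If $f(X_i)\le c-h$, it is empty. Otherwise it is a union of $h$ helpful sets for $X_i$, obtained from Lemma 8. We choose these at distance at least three from each other and from $M_{i-1}\cup\{v_i,v_{i+1}\}$. Changes at distance at least three have additive effects on $f$. Hence $f(X_i\triangle M_i)\le c-h$ for all $i$.

We pass from $X_{i-1}\triangle M_{i-1}$ to $X_i\triangle M_i$ one vertex at a time. First apply the helpful sets of $M_i$ in turn, then add $v_i$, and then undo those of $M_{i-1}$ in turn. A partly applied set adds less than $h$ to $f$. We obtain a sequence $Y_0=\emptyset,\dots,Y_m=V(G')$ with
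$$|Y_{j+1}\setminus Y_j|\le1\quad\text{and}\quad f(Y_j)<c .$$

Suppose $Y_j\not\subseteq Y_{j+1}$. If $f(Y_j\cap Y_{j+1})\le f(Y_j)$, replace $Y_j$ by the intersection. Otherwise submodularity gives $f(Y_j\cup Y_{j+1})<f(Y_{j+1})$, and we replace $Y_{j+1}$ by the union. Both operations preserve the displayed properties and decrease $\sum_j((n+1)f(Y_j)+|Y_j|)$. So in polynomial time we reach a chain, which defines an ordering with smaller $c$.

After adding $U$, the final width is $k/4+O(k/D)+O(1)$. ∎

### 3.2 Minimal cuts

#### 3.2.1 Local optimality

We maintain a minimal cut $(A,B)$. For a side $W$, put $s=3$ if $W=A$ and $s=2$ if $W=B$. If $Y\subset W$ has positive weight and both $Y$ and $W\setminus Y$ are connected, we may assume that
$$e(Y,W\setminus Y)\le w(Y)-(s-2). \tag{1}$$
Indeed, we apply (1) only to explicitly constructed sets. If it fails, we move $Y$ to the other side and restart. The new cut is minimal, and it is either larger, or equally large with a smaller side $A$. So there are at most $kn$ restarts.

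**Lemma 9.** *Let $v$ be a terminal of a block $X$ that is not a bridge. Then $w_X(v)\ge s$. If equality holds, $v$ has exactly two neighbors in $X$, and both are terminals.*

*Proof.* Applying (1) to $H_X(v)$ gives $2\le\deg_X(v)\le w_X(v)-s+2$. Suppose $w_X(v)=s$ and a neighbor $u$ of $v$ in $X$ is not a terminal. Then $X-\{u,v\}$ is connected, since $v$ is a leaf of $X-u$. At least three edges of $X$ leave $H_X(v)\cup\{u\}$, contrary to (1). ∎

Call such a terminal *light* if $w_X(v)=s$, and *heavy* otherwise. Let $V^*$ be the set of vertices that are nodes of $\mathcal T_A$ or $\mathcal T_B$.

**Lemma 10.** *For each component $C$ of $G-V^*$, we can find a tree decomposition of $G[C\cup N(C)]$ with bags of size at most $k/3+4$, one of which contains $N(C)$.*

*Proof.* The set $C$ lies in a block $X$ of a side $W$. By Lemma 9, its neighbors are heavy terminals of $X$, so $3\le|N(C)|\le k/3$.

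We recurse on connected subsets of $C$, which we again denote by $C$. We maintain an integer $t\in[3,k/3]$ and a partition of $W\setminus C$ into at most $t$ connected parts of positive weight, each meeting $N(C)$. One part $P$ is *favored* and satisfies
$$w(P)\le k/t,\qquad |P\cap N(C)|\le w(P)/2+1 .$$
Every other part contains exactly one vertex of $N(C)$.

Initially, take a spanning forest of $G[W\setminus C]$ with one tree for each $v\in N(C)$. The tree of $v$ contains $H_X(v)$, so it has positive weight. Put $t=|N(C)|$ and favor a part of least weight.

In a recursive step, if some vertex of $P$ has exactly one neighbor in $C$, let $y$ be that neighbor. Otherwise (1) gives $|P\cap N(C)|\le w(P)/2$, and we let $y$ be any neighbor of $P$ in $C$. Create the bag $N(C)\cup\{y\}$. Its size is at most $t+k/(2t)+1\le k/3+4$.

We continue with each component $C'$ of $C-y$. The set $Q=C\setminus C'$ is connected, has weight zero, and meets $N(C')$ only in $y$. Call a part *dead* if it misses $N(C')$. Every dead part is adjacent to $Q$.

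- If no part other than $P$ is dead, add $Q$ to $P$. The choice of $y$ preserves the invariant.
- Otherwise, merge $Q$ and all dead parts into one part, which meets $N(C')$ only in $y$. If $P$ is not dead, it remains favored. If $P$ is dead, every part now contains exactly one vertex of $N(C')$. We then reset $t=|N(C')|$, which is at least three by 3-connectivity, and favor a part of least weight.

Each step uses a new vertex $y$, so there are at most $n$ steps. ∎

#### 3.2.2 Gaussian labels

It remains to decompose $G[V^*]$. Put $\gamma=0.1404$ and $\eta=1/4-\gamma$, and let
$$h(d)=\frac d4-\frac d\pi\arcsin\frac1{\sqrt d}.$$
Then $h(2)=0$ and $h(3)<1/4$. For $d\ge4$ we have $h(d)\le d/4-2/\pi\le\gamma(d-2)+\eta(d-3)$.

**Lemma 11.** *In a graph of maximum degree at most $D$, we can assign standard normal labels to the links and to the nodes of degree at least two as follows. Each label is a non-negative linear combination of independent standard normal variables indexed by the arcs within bounded distance. For every $\theta\in\mathbb R$, with $I=e^{-\theta^2/2}$:*

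*(i) at a node of degree $d\in\{2,3\}$, the probability that $\theta$ separates the labels of its links is at most $\gamma(d-2)I+O(1/D)$;*

*(ii) at a node of degree $d\ge2$, the expected number of its links whose labels are separated from the node's label by $\theta$ is at most $h(d)I+O(d/D)$.*

*Proof.* Consider the random walk that starts with an arc $a$ and never reverses, except at a leaf. Let $\nu_a$ be the distribution of a uniformly chosen one of its first $D^2$ arcs. Give a link the average of $\nu_a$ over its two arcs, and give a node the average over its outgoing arcs. A distribution $\mu$ yields the label $\sum_a\sqrt{\mu(a)}\,g_a$, where the $g_a$ are independent standard normal variables.

Let $a_1,\dots,a_d$ be the arcs leaving a node. The distribution of the link of $a_i$ is within $\ell_1$-distance $1/D^2$ of
$$\tfrac12\nu_{a_i}+\tfrac1{2(d-1)}\sum_{j\ne i}\nu_{a_j}.$$
Since $\|\sqrt\mu-\sqrt{\mu'}\|_2^2\le\|\mu-\mu'\|_1$, using this mixture instead changes the angles between coefficient vectors by $O(1/D)$. By Cauchy–Schwarz, mixtures with weights $(\alpha_j)$ and $(\beta_j)$ give inner product at least $\sum_j\sqrt{\alpha_j\beta_j}$. Up to $O(1/D)$, the angles are therefore at most

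- $0$ between the two links when $d=2$,
- $\varphi_0=\arccos\frac{1+2\sqrt2}4<0.294$ between two links when $d=3$, and
- $\arccos\frac{1+\sqrt{d-1}}{\sqrt{2d}}=\frac\pi4-\arcsin\frac1{\sqrt d}$ between a link and the node.

Two labels at angle $\varphi$ are separated by $\theta$ with probability at most $I\varphi/\pi$. Indeed, in polar coordinates in their plane, the radius must exceed $|\theta|$, which has probability $I$. The direction must then lie in two arcs of length at most $\varphi$. This proves (ii).

If $\theta$ separates three numbers, it separates exactly two of the three pairs. Hence (i) follows from $3\varphi_0/(2\pi)<\gamma$. ∎

#### 3.2.3 The sweep

For each large block, declare one adjacent branch to be irregular. Let $F$ be the set of terminals of large blocks that lie in irregular branches, so $|F|=O(k/D)$. All other terminals of large blocks are tops. By Lemma 9, the light tops of a large block induce disjoint paths, which we call *runs*. The remaining terminals of the block form its *core*. Each run is joined to the core by two *end edges*.

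A *group* is a cut edge, the terminal set of a small block, an edge of a run, an end edge, or a core. Every edge of $G[V^*]$ lies in a group, and so does each set $N(C)$ in Lemma 10. The total size of the groups is $O(k)$.

We will assign a *time* in $[-\infty,\infty]$ to each group, and to each vertex the closed interval spanned by the times of its groups. These intervals give a path decomposition of $G[V^*]$ in which every group lies in a bag. By Lemma 10, it suffices to bound the number of intervals through a point.

**The network.** Take all branches on both sides, and add the cut edges and the edges of runs as links. Without the cut edges, this network falls into trees, which we call *pieces*. A piece is an irregular branch, a regular branch with a heavy top, or a run together with its branches.

If a top has degree one in the network, delete it, and keep deleting the resulting leaf until we reach a node that retains degree at least two. This happens inside the branch, which carries at least two cut edges. At most three nodes are deleted, since $G$ has minimum degree three. Finally, split each vertex of degree greater than three into a tree of nodes of degree three. Only vertices of $F$ can now have degree less than two. We apply Lemma 11 to this network.

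**The times.** We first define an *anchor* for each top.

- If the top was not deleted, its anchor is the label of one of its links.
- Otherwise, consider the node where the deletion stopped. If it is a block, the anchor is its label. If it is a vertex, the anchor is the label of one of its links.

The times are as follows.

- A cut edge or an edge of a run gets the label of its link.
- A deleted block gets the anchor of its top, and an end edge gets the anchor of its end in the run.
- A block with exactly three terminals that kept all its links gets the median of their labels. Every other remaining small block gets its own label.
- Cores in $A$ get $-\infty$, and cores in $B$ get $+\infty$.

**Lemma 12.** *For every $\theta\in\mathbb R$, the expected number of intervals containing $\theta$ is at most $0.42998k+O(k/D)$.*

*Proof.* Let $\Phi$ be the standard normal distribution function, and put $z=\Phi(\theta)-1/2$ and $J=1-\pi z^2$. As a function of $z$, the quantity $I=e^{-\theta^2/2}$ satisfies $I(0)=1$, $I'(0)=0$ and $I''=-2\pi/I\le-2\pi$. Hence $I\le J$.

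Fix a side. Let $p$ be the probability that a label lies on the same side of $\theta$ as its cores. Thus $p=1/2+z$ for $A$ and $p=1/2-z$ for $B$. We ignore $F$ and the error terms of Lemma 11, which contribute $O(k/D)$ in total.

*Charges.* If the interval of a vertex $v$ contains $\theta$, then almost surely one of the following occurs.

1. $\theta$ separates the link labels at a node representing $v$.
2. $\theta$ separates the label of a link from $v$ to a block from the time of that block.
3. $v$ is a heavy top, and $\theta$ separates its core from its anchor or from the time of one of its end edges.

We charge one unit to the node, the block or the top, respectively. By Lemma 11, a node of degree $d$ representing a vertex has expected charge at most $\gamma(d-2)J$. A block with $\tau$ terminals and remaining degree $d\in\{\tau-1,\tau\}$ has expected charge at most
$$\big(\gamma(d-2)+\eta(\tau-3)^+\big)J .$$
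For a median this follows from (i), since at most one link is separated from the median. Otherwise it follows from (ii) and our bounds on $h$.

A heavy top with $r$ end edges has expected charge at most $1-p^{r+1}$. This uses Harris's inequality [8]: events that are all increasing, or all decreasing, in independent variables are positively correlated.

*Summing over a piece.* Consider a branch with $m$ cut edges and $q$ terminals of large blocks. We claim that its blocks satisfy
$$\sum(\tau-3)^+\le(m/s+q-3)^+ . \tag{2}$$
Mark its blocks with $\tau\ge3$, and suppose there is one. Deleting the marked blocks leaves at least $2+\sum(\tau-2)\ge3+\sum(\tau-3)$ subtrees adjacent to only one of them, where the sums are over marked blocks. Each such subtree contains a terminal of a large block or, by Lemma 9, carries at least $s$ cut edges. This proves (2).

In a piece with $m$ cut edges, $\sum(\deg-2)=m-2$. Put $\kappa=\gamma+\eta/s$. Using (2), with $q=1$ for regular branches, the expected charge of a piece is at most

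- $\kappa mJ+O(q)$ for an irregular branch, where the terms $O(q)$ sum to $O(|F|)$;
- $\gamma(m-2)J$ for a run, where $m\ge s$;
- $1-p^{r+1}+(s-1)\gamma J+\kappa(m-s-1)J$ for a branch whose heavy top has $r$ end edges, where $m\ge s+1$.

*Charge per cut edge.* Each run hands $s/2$ of its cut edges, together with a charge of $(s/2-1)\gamma J$, to each of its two end edges. At a heavy top, every end edge after the first increases $1-p^{r+1}$ by at most $p^2(1-p)$. We have
$$p^2(1-p)\le0.1952\,J=\big(\tfrac s2\kappa-(\tfrac s2-1)\gamma\big)J .$$
Indeed, with $u=p-1/2$ the difference is at least $0.0702-u/4-0.114u^2+u^3$, whose minimum on $[-1/2,1/2]$ exceeds $0.01$. So these further end edges cost at most $\kappa J$ per cut edge handed to them.

We combine each heavy top with $s+1$ of its own cut edges and with its first end edge, if there is one. The charge per cut edge is then at most the largest of
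$$\kappa J,\qquad \frac{1-p+(s-1)\gamma J}{s+1},\qquad \frac{1-p^2+(3s/2-2)\gamma J}{3s/2+1}.$$
The table lists upper bounds on these functions, for $A$ in the rows and for $B$ in the columns. Each entry bounds the maximum over $z$ of the sum of its row and column.

| | $0.1952-0.613z^2$ | $0.21347+\frac z3-0.147z^2$ | $0.2226+\frac z4-0.360z^2$ |
|---|---|---|---|
| $0.17694-0.555z^2$ | 0.373 | 0.42998 | 0.417 |
| $0.1952-\frac z4-0.220z^2$ | 0.410 | 0.414 | 0.418 |
| $0.20019-\frac{2z}{11}-0.382z^2$ | 0.404 | 0.425 | 0.425 |

There are fewer than $k$ cut edges, and the lemma follows. ∎

*Proof of Theorem 2(b).* Put the $O(k/D)$ vertices that lie in more than $D$ groups into every bag of the path decomposition. Divide $[-\infty,\infty]$ at rational points into $D$ closed segments of Gaussian measure $O(1/D)$. Let $N_j$ count the remaining intervals that meet the $j$-th segment.

Every vertex lies in a group with finite time. So an interval meeting a segment either contains a fixed finite endpoint of the segment, or has a finite endpoint inside it. Each finite time is a label or a median of three labels, and lies in the segment with probability $O(1/D)$. Lemma 12 now gives $\mathbb E N_j\le0.42998k+O(k/D)$.

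Each indicator in $N_j$ depends on boundedly many $g_a$, and each $g_a$ influences boundedly many indicators. Up to renaming the variables, only boundedly many different events occur. We can therefore replace the normal distribution by a uniform distribution on a fixed finite set, changing each probability by at most $1/D$.

Draw the $g_a$ from a polynomial-size sample space with sufficiently large bounded independence. This preserves the expectations and gives $\operatorname{Var}N_j=O(k)$. By Chebyshev's inequality, some sample point satisfies $N_j\le0.42998k+O(k/D)$ for all $j$. We find it by enumeration. For large $D$, the width is at most $0.43k$. ∎

## 4 Reduction to Counting Satisfying Assignments

Fix $\varepsilon>0$ and put $t=\lceil\varepsilon k\rceil$. Constants in this section may depend on $\varepsilon$.

### 4.1 Decomposition into parts of linear size

**Lemma 13.** *Let $(C,V\setminus C)$ be a minimal cut with $|N(C)|=t$. In polynomial time we can find a minimal cut of size at least $k$, or the following: a set $Q\subseteq C$ of size $O(k)$, a set $F\subseteq Q\cup N(C)$ with $|F|<t$, and $O(k)$ subsets of $Q\cup N(C)$ of bounded size, called scopes, such that*

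*(i) every edge from $Q$ to $Q\cup N(C)$ lies in $F$ or in a scope, and*

*(ii) for every component $C'$ of $G[C\setminus Q]$, the set $N(C')$ lies in $F$ or in a scope, and $V\setminus C'$ is connected.*

*Proof.* Let $M\ge24/\varepsilon$ be a multiple of three, let $r=2M^{M+1}$, and choose $D$ large in terms of $r$.

We shrink a set $K$, initially $C$, in $r$ rounds. Let $K_i$ be this set after $i$ rounds, $L_i$ the union of its large blocks, and $T_i$ the set of their terminals. By Observation 6, $|T_i|\le3k$. In round $i$, while some $v\in T_{i-1}$ is a terminal of a large block $X$ of the current $G[K]$ with $w_X(v)<D$, we delete $H_X(v)$ from $K$.

The cut $(K,V\setminus K)$ stays minimal. A small block either disappears or remains a block with the same terminals, so $L_0\supseteq L_1\supseteq\cdots$.

Let $S$ consist of the vertices $v$ with $w_X(v)\ge D$ for a large block $X$ of some $G[K_i]$. Regular branches are disjoint, so Observation 6 gives $|S|=O(rk/D)$. A vertex of $T_{i-1}$ is a terminal of every later block containing it, and thus $T_{i-1}\cap L_i\subseteq S$.

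The *level* of a vertex is the largest $i$ such that it lies in $L_i$, or $-1$ if there is none. Vertices of $T_i\setminus S$ have level exactly $i$. Every path from a level below $i$ to a level at least $i$ meets $T_i$.

**Case 1: there are $t$ disjoint $N(C)$–$L_r$ paths.** Let $\phi(a,b)\le3k$ be the maximum number of disjoint $T_a$–$T_b$ paths in $G-S$. Then $\phi(0,r)\ge t-|S|$.

Starting with $[0,r]$, divide the current interval into $M$ equal subintervals. If $\phi$ is larger by more than $\varepsilon k/8$ on one of them, pass to it and repeat. This happens fewer than $M$ times. We obtain $a=c_0<\dots<c_M=b$, with gaps at least two, such that
$$\phi(a,b)\ge t-|S|,\qquad \phi(c_{j-1},c_j)\le\phi(a,b)+\varepsilon k/8\quad\text{for all } j.$$
Let $Z_j$ be a minimum $T_{c_{j-1}}$–$T_{c_j}$ separator in $G-S$. Its vertices have levels in $[c_{j-1},c_j]$.

Take $\phi(a,b)$ disjoint $T_a$–$T_b$ paths in $G-S$. For each path, remove its last vertex and add $H_X(v)$, where $v$ is its first vertex and $X$ is a large block of $G[K_a]$ containing $v$. Call the result a *strand*. Since $w_X(v)<D$, the set $H_X(v)$ contains no large block. So the strands are disjoint, and each is adjacent to both $V\setminus K_a$ and $L_b$.

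Apply Lemma 5 in $G[K_a]$ to extend $L_b$ to a connected set $B_0$, giving up $O(k/D)$ strands. Then enlarge $B_0$ and the remaining strands to a partition of $K_a$ into connected sets.

Fix $j\equiv2\pmod3$ and put $Z=Z_{j-1}\cup Z_{j+1}\cup S$. Every path meets both separators. Hence all but $\varepsilon k/4+|S|$ strands contain at most two vertices of $Z$, which leaves at least $\varepsilon k/2$ such strands.

Such a strand $P$ has a vertex of level $c_{j-1}+1$ outside $Z$. The component of $G[P\setminus Z]$ containing this vertex has all its levels in $[c_{j-2},c_{j+1})$, because it avoids $Z$. By 3-connectivity, this component has a neighbor outside $P$.

These ranges of levels are disjoint for the $M/3$ choices of $j$, and each edge is counted at most twice. So at least $M\varepsilon k/12\ge2k$ edges leave strands. Start with the sides $V\setminus K_a$ and $B_0$, and place the strands one by one. Put each on a side that cuts at least half of its edges to the parts already placed. This gives a minimal cut of size at least $k$.

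**Case 2: there are no such paths.** Take a minimum $N(C)$–$L_r$ separator $F$, so $|F|<t$, and a family $\mathcal P$ of $|F|$ disjoint $N(C)$–$L_r$ paths. Let $R\subseteq C$ be the union of the components of $G-F$ that meet $L_r$.

There were at most $3rk$ deletions, each removing fewer than $D$ cut edges. Hence the set $E^*$ of edges that were cut edges at some moment has size $O(k)$. Let $Q_0$ consist of their ends and all terminals of $G[K_r]$.

A *cell* is a deleted set or a small block of $G[K_r]$. There are $O(k)$ cells. Each contains at most $D$ vertices of $Q_0$, and its other vertices have no neighbors outside it. A path of $\mathcal P$ can enter a cell only through $Q_0$, so a cell also contains at most $D$ vertices of $F$.

Put $Q=(C\cap(Q_0\cup F))\setminus R$. The scopes are the intersections of $Q\cup N(C)$ with the cells and with the edges of $E^*$. Every edge meeting $C$ belongs to $E^*$, lies in a cell, or lies in $L_r\subseteq R\cup F$. This proves (i).

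A component $C'$ in (ii) is either a component of $G[R]$, with $N(C')\subseteq F$, or avoids $R$ and lies in a cell together with its neighbors. It remains to connect each $u\in N(C')$ to $V\setminus C$ in $G-C'$.

If $C'\subseteq R$, follow the path of $\mathcal P$ through $u$ backward. Otherwise, if $u\in F\setminus Q_0$, follow its path forward through $R$ to a vertex of $Q_0$ in the cell. So we may assume that $u\in Q_0$. If the cell is a block $X$, then $u$ reaches the connected set $V\setminus K_r$ through $H_X(u)$. If the cell is a deleted set $H_X(v)$, consider the moment before its deletion. Either $u$ is adjacent to the connected set $V\setminus K$, or $u=v$ and it reaches this set through another terminal of $X$. ∎

### 4.2 Cut & Count

Now let $G$ be any connected graph. Let $\mathbb F$ be a field of characteristic two with $4k<|\mathbb F|\le8k$. Suppose each vertex takes one of four *states*, and each vertex and edge has a *factor* in $\mathbb F$ depending on the states of its vertices. The *partition function* is the sum, over all assignments of states, of the product of all factors.

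**Lemma 14.** *With the oracle of Theorem 3, we can find a minimal cut of size at least $k$ or compute the partition function in time $O^*(16^{\varepsilon k})$.*

*Proof.* Process the torsos of Section 2.1 bottom-up, trying all states of the at most two vertices shared with the parent. The result is a factor on a vertex or an edge of the parent. So we may assume that $G$ is 3-connected.

Let $(C,V\setminus C)$ be a minimal cut with $|N(C)|\le t$. Its *table* records, for each assignment on $N(C)$, the sum over assignments on $C$ of the product of the factors meeting $C$. We need the table of $V\setminus\{v\}$ for one vertex $v$.

If $|N(C)|<t$, choose $y\in C$ with a neighbor outside $C$. Recurse on the components of $C-y$, and sum over the state of $y$. If $|N(C)|=t$, apply Lemma 13 and recurse on the components of $G[C\setminus Q]$. Here $Q\ne\emptyset$ by (ii), so there are at most $n$ recursive calls overall.

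In the second case, enumerate the at most $4^{2t}$ assignments on $N(C)\cup F$. For each, we must sum a product of $O(k)$ factors of bounded arity over $O(k)$ Boolean variables. We claim that for each $\alpha\in\mathbb F\setminus\{0\}$, a circuit of size $O(k)$ tests whether this product equals $\alpha$.

Create a gate for each entry of each factor, indicating whether that entry is selected. Reject if a zero entry is selected. Write the other entries as powers of a generator of $\mathbb F\setminus\{0\}$, and write the exponents with two digits in base $\lceil\sqrt{8k}\rceil$. For each digit position and digit value, count the selected entries having that digit. Counting ones takes a linear number of gates, so these counters have total size $O(k)$. The $O(\sqrt k)$ counts determine the exponent of the product, which is computed with $o(k)$ further gates. This proves the claim.

Introducing a variable for each gate gives a 3-CNF formula of size $O(k)$ with the same number of satisfying assignments. One oracle call for each $\alpha$ then yields the sum. ∎

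*Proof of Theorem 3.* Let $G_0\subset G_1\subset\dots\subset G$ arise from a spanning tree by adding one edge at a time. We solve $G_0$ by Proposition 4. A solution in any $G_i$ gives one in $G$.

Adding an edge raises the optimum from $q$ to at most $2q+1$. To see this, delete that edge from the larger graph. An optimal cut either stays feasible and loses at most one edge, or one of its connected sides splits into two connected sets. In the latter case, one of these sets defines a feasible cut of at least half the size. Thus, if $G$ is a yes-instance and $G_0$ is not, some $G_i$ has optimum in $[k,2k]$.

For each $G_i$ and each ordered pair of distinct vertices $u,v$, we use Cut & Count [3] as in [5]. The states are $S_1,S_2,T_1,T_2$, and $T_2$ is forbidden for CMC. Vertex factors force $u$ to have state $S_1$ and $v$ to have state $T_1$. An edge $e$ has factor $1$ if its ends have equal states, $yx_e$ if it joins an $S$-state to a $T$-state, and $0$ otherwise.

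Each extra component of a side that is required to be connected doubles the number of assignments. In characteristic two, the partition function is therefore
$$\sum_S y^{|\delta(S)|}\prod_{e\in\delta(S)}x_e ,$$
where $\delta(S)$ is the set of cut edges and $S$ ranges over the feasible cuts with $u\in S$ and $v\notin S$. These monomials are distinct, since $G_i$ is connected.

Choose the $x_e\in\mathbb F$ independently and uniformly. Evaluate the sum at $2k+1$ values of $y$ by Lemma 14, interpolate, and accept if the resulting polynomial has degree at least $k$. This never happens on a no-instance. If the optimum of $G_i$ lies in $[k,2k]$, then for suitable $u,v$ the leading coefficient is a non-zero polynomial in the $x_e$ of degree at most $2k$. By the Schwartz–Zippel lemma, it vanishes with probability at most $1/2$. Replacing $\varepsilon$ by $\varepsilon/4$ completes the proof. ∎

## 5 Conclusion and Remark

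Both problems can be solved faster than $2^k$, and a subexponential algorithm for #3-SAT makes them subexponential in $k$. The polynomial factors are large, and we have not tried to reduce them.

An unconditional subexponential algorithm would itself refute the randomized Exponential Time Hypothesis. Take two copies of an $n$-vertex graph with maximum cut $q$, add a vertex adjacent to all $2n$ vertices, and attach a pendant vertex to each of these $2n$ vertices. The optimum of CMC is $2n+2q$. The optimum of MMC is the same after identifying the pendant vertices. So Maximum Cut would be subexponential in the number of edges, which the hypothesis excludes [10].

We have not determined the best coefficients in Theorem 2. Linear growth is necessary because of cubic expanders. A minimal cut of a cubic graph has at most $n/2+2$ edges, so a coefficient below $0.279$ in Theorem 2(b) would improve the tree-width bound for cubic graphs in [7]. It remains open whether cubic graphs are asymptotically the worst case.
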